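\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\KLQ}{\mathrm{KLQ}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Positivity and $\ell^p$-completions]{Positivity and the two
$\ell^p$-completions of a group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a discrete group and let $2<p<\infty$. Brown and Guentner
complete the group algebra of $G$ using the positive definite functions in
$\ell^p(G)$, while Kaliszewski, Landstad and Quigg complete it using all the
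matrix coefficients in $\ell^p(G)$. We show that the two $C^*$-algebras are
different, for every such $p$, whenever $G$ contains the lamplighter group
$(\Z/2)\wr\F_2$. This disproves the conjecture of Kaliszewski, Landstad and
Quigg that they always coincide. We also show that the norm-closed form of
the conjecture fails for an abelian group.
\end{abstract}

\maketitle

%====================================================================

\section{Introduction}\label{intro-sec}

Integrability of matrix coefficients is the usual measure of how far a
unitary representation is from being tempered, and it is a basic source of
exotic group $C^*$-algebras. To use it, one has to decide which coefficients
should be integrable. Brown and Guentner \cite{BG} work with representations
having a dense subspace of vectors whose diagonal coefficients are in
$\ell^p$. Kaliszewski, Landstad and Quigg \cite{KLQ1} work with the ideal of
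all $\ell^p$ functions in the Fourier--Stieltjes algebra. It has been an open
question for some ten years whether these lead to the same $C^*$-algebra.

To formulate the question, let $G$ be a discrete group, identify its
Fourier--Stieltjes algebra $B(G)$ with the dual of $C^*(G)$, and write $P(G)$
for the cone of positive definite functions. The two constructions give
quotients $C^*_{\BG,p}(G)$ and $C^*_{\KLQ,p}(G)$ of $C^*(G)$, whose duals are
the weak*-closures
\[
B_{\BG,p}(G)=\overline{\spn\bigl(P(G)\cap\ell^p(G)\bigr)}
\quad\subset\quad
B_{\KLQ,p}(G)=\overline{B(G)\cap\ell^p(G)}.
\]
Every element of $B(G)$ is a linear combination of positive definite
functions. The question is whether, at least approximately, one can keep
these functions in $\ell^p$. The same definitions make sense for locally
compact groups.

Equality would follow from \cite[Lemma~3.5]{KLQ1}, but Buss, Echterhoff and
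Willett \cite{BEW} found a gap in the proof of that lemma. Kaliszewski,
Landstad and Quigg then took up the problem in \cite{KLQ2}, and equality is
now referred to as their conjecture (see \cite{Shi}). It holds when $p\le2$
and when $G$ is amenable, since both algebras are then $C^*_r(G)$
\cite{BG,KLQ1}. Forrest, Tanko and Wiersma \cite{FTW} proved it for
$SL(2,\mathbb R)$. Shirnejad \cite{Shi} has recently proved it for a class of
Kunze--Stein groups and for certain semidirect products, and records the
general case as open.

Here we show that the conjecture is false. Our main result
(Theorem~\ref{main-thm}) says that if $G$ contains the wreath product
$(\Z/2)\wr\F_2$, then for every $p\in(2,\infty)$ there is an $r>p$ such that
\begin{equation}\label{main-eq}
B(G)\cap\ell^p(G)\not\subset B_{\BG,r}(G).
\end{equation}
This is more than is needed in two respects. One finitely generated group
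works for all the exponents not covered by the results above, and the failure
persists when the positive definite functions are allowed a slightly larger
exponent.

We fix notation in Section~\ref{prelim-sec}, where we also explain why we may
enlarge both the lamp group and the free group. A representation of a
lamplighter group over a free group has a spectral measure on the lamp
configurations, and this can be viewed as a site percolation on a tree. In
Section~\ref{finite-sec} we give a criterion which forces all the clusters to
be finite in every $\ell^r$-representation. It follows that a certain
adjacency operator $h$ has Brown--Guentner norm at most $2\sqrt2$. The use of
such operators to link lamplighter groups with percolation is due to Lehner,
Neuhauser and Woess \cite{LNW}.

The criterion depends on the positivity of the spectral measure, and in
Section~\ref{cube-sec} we show that a very small negative part is enough to
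escape it. We subtract from one Riesz product a tiny multiple of another, and
this cancels most of the $\ell^p$-norm of the Fourier transform. The closest
earlier construction is that of Lev and Olevskii \cite{LO}. They average
Riesz products against a signed measure in the parameter, to obtain a compact
set which carries a distribution with Fourier transform in $\ell^p$ but no
such measure. We take that idea from them. Our difficulty is that we must end
up inside $B(G)$, so the total variation has to stay bounded.

In Section~\ref{infinite-sec} we plant these signed measures along a random
$3$-regular subtree. Their infinite product has unbounded variation, so we
truncate it by a combinatorial argument (Lemma~\ref{trunc-lem}). The result is
a matrix coefficient in $\ell^p$ which has norm close to $1$ and takes a value
close to $3$ at $h$. Since $3>2\sqrt2$, this proves \eqref{main-eq}.

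The last section contains two applications. One concerns the pseudofunction
$C^*$-algebras of Samei and Wiersma \cite{SW}. The other concerns the
$L^p$-Fourier algebras of Wiersma \cite{WieF}, for which the corresponding
conjecture fails even for an abelian group.

%====================================================================

\section{Preliminaries}\label{prelim-sec}

All groups will be discrete. We fix $p\in(2,\infty)$, and $q\in(1,2)$ always
denotes the conjugate exponent.

\subsection*{The Two Completions}

For $u\in B(G)$ and $f\in\C[G]$ we write $u(f)=\sum_g f(g)u(g)$. If
$u(g)=\langle\pi(g)\xi,\eta\rangle$, then $u(f)=\langle\pi(f)\xi,\eta\rangle$
and $\|u\|_{B(G)}\le\|\xi\|\,\|\eta\|$.

A unitary representation $\pi$ is an \emph{$\ell^r$-representation} if
$g\mapsto\langle\pi(g)\xi,\xi\rangle$ is in $\ell^r(G)$ for all $\xi$ in a
dense subspace. The algebra $C^*_{\BG,r}(G)$ is the completion of $\C[G]$ in
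the norm
\[
\|f\|_{\BG,r}=\sup\{\|\pi(f)\|:\pi\text{ is an $\ell^r$-representation}\},
\]
which increases with $r$. The cyclic representation defined by a function in
$P(G)\cap\ell^r(G)$ is an $\ell^r$-representation. So the kernel of
$C^*(G)\to C^*_{\BG,r}(G)$ is exactly the preannihilator of
$P(G)\cap\ell^r(G)$, and the dual of $C^*_{\BG,r}(G)$ is $B_{\BG,r}(G)$.

The space $B(G)\cap\ell^p(G)$ is translation invariant, so its preannihilator
is an ideal of $C^*(G)$. The quotient is $C^*_{\KLQ,p}(G)$, and we denote its
norm by $\|\cdot\|_{\KLQ,p}$.

\begin{lem}\label{transfer-lem}
Let $H$ be a group and $r\ge p$. Suppose that $u\in B(H)\cap\ell^p(H)$ and
$h\in\C[H]$ satisfy
\begin{equation}\label{separate-eq}
|u(h)|>\|u\|_{B(H)}\,\|h\|_{\BG,r}.
\end{equation}
Then for every group $G$ containing $H$ we have
$B(G)\cap\ell^p(G)\not\subset B_{\BG,r}(G)$, and
$\|h\|_{\KLQ,p}>\|h\|_{\BG,r}$ when these norms are computed in $G$.
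\end{lem}

\begin{proof}
Extend $u$ by zero. The extension is in $\ell^p(G)$, and it is a coefficient
of an induced representation, with no increase in norm. On the other hand,
$\ell^r$-representations of $G$ restrict to $\ell^r$-representations of $H$.
(Compare \cite{WieC}.) So \eqref{separate-eq} holds in $G$ as well.

A functional which vanishes on an ideal has the same norm on the quotient.
Thus $|u(h)|\le\|u\|\,\|h\|_{\KLQ,p}$, and if $u$ were in $B_{\BG,r}(G)$ we
would also have $|u(h)|\le\|u\|\,\|h\|_{\BG,r}$.
\end{proof}

\subsection*{Lamplighter Groups}

Let $k\ge1$, and let $d\ge4$ be even. Put $L=(\Z/2)^k$ and $Q=\{-1,1\}^k$. We
regard elements of $L$ as subsets $a$ of $\{1,\dots,k\}$, with identity
$\emptyset$, and put $\chi_a(x)=\prod_{i\in a}x_i$ for $x\in Q$. Let $\Gamma$
be the free group of rank $d/2$, and let $S$ consist of the free generators
and their inverses. We shall work in
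\[
H=L\wr\Gamma=N\rtimes\Gamma,\qquad N=\bigoplus_{\Gamma}L.
\]

Every such $H$ embeds in $(\Z/2)\wr\F_2$. Indeed, realize $\Gamma$ as a
subgroup of infinite index in $\F_2$, and choose $k$ distinct right cosets of
$\Gamma$. Then $\Gamma$ and the lamps on these cosets generate a copy of $H$.

The dual of $N$ is $\Omega=Q^\Gamma$, with characters
$\chi_a(\omega)=\prod_v\chi_{a_v}(\omega_v)$ for $a\in N$. The group $\Gamma$
acts on $\Omega$ by $(\gamma\omega)_v=\omega_{\gamma^{-1}v}$, and on functions
by $(\gamma\cdot F)(\omega)=F(\gamma^{-1}\omega)$. We identify $\C[N]$ with
the functions $F=\sum_a\hat F(a)\chi_a$ on $\Omega$ which depend on finitely
many coordinates. For a measure $\nu$ on $\Omega$ we put
$\hat\nu(a)=\int\chi_a\,d\nu$, so that
$\int F\,d\nu=\sum_a\hat F(a)\hat\nu(a)$. We use the same notation on $Q$.
Norms of Fourier transforms are always taken with respect to counting measure.

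If $\pi$ is a unitary representation of $H$, the spectral theorem defines
$\pi(F)$ for all bounded Borel functions $F$ on $\Omega$, and
$\pi(\gamma)\pi(F)\pi(\gamma)^*=\pi(\gamma\cdot F)$. The spectral measure
$\nu$ of a vector $\xi$ satisfies $\hat\nu(a)=\langle\pi(a)\xi,\xi\rangle$.

\subsection*{Subtrees}

We view $\Gamma$ as a $d$-regular tree with edges $\{v,vs\}$, $s\in S$. A
\emph{subtree} is a nonempty connected set of vertices, and it is
\emph{rooted} if it contains $e$. For a finite set $A\subset\Gamma$, let $[A]$
be the smallest rooted subtree containing $A$, and let $n(A)$ be the number of
vertices of $[A]$.

There are at most $(4d)^{n-1}$ rooted subtrees with $n$ vertices. For a
depth-first tour of such a subtree has $2(n-1)$ steps, and it is determined by
saying which $n-1$ steps lead away from $e$ and which elements of $S$ they
use.

%====================================================================

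\section{Positive definite functions and finite clusters}\label{finite-sec}

Fix a subset $W$ of $Q$. Given $\omega\in\Omega$, call a vertex $v$
\emph{open} if $\omega_v\in W$, and \emph{thin} if it is open and has at most
three open neighbours. Let $\Omega_\infty$ be the invariant Borel set of
configurations for which the set of open vertices has an infinite component.
For $s\in S$, let $F_s\in\C[N]$ be the indicator function of the event that
$e$ and $s$ are both thin, and put
\begin{equation}\label{h-eq}
h=\sum_{s\in S}F_s\,s\in\C[H].
\end{equation}
In this section we estimate $\|h\|_{\BG,r}$. We first show that the relevant
spectral measures do not charge $\Omega_\infty$, and then bound $h$ on the
complement of $\Omega_\infty$.

\begin{prop}\label{upper-prop}
Let $r\in(2,\infty)$ have conjugate exponent $t$. Suppose there is a function
$\Phi\colon Q\to[0,\infty)$ such that $\Phi\ge1$ on $W$ and
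\[
d^{1/t}\|\hat\Phi\|_t<1,\qquad d\,\hat\Phi(\emptyset)<1.
\]
Then{\rm:}
\begin{itemize}
\item[(i)] $\nu(\Omega_\infty)=0$ for every finite positive measure $\nu$ on
$\Omega$ with $\hat\nu\in\ell^r(N)${\rm;}
\item[(ii)] $\|h\|_{\BG,r}\le2\sqrt2$.
\end{itemize}
\end{prop}

\begin{proof}
(i) An infinite component contains an infinite ray. So it suffices to fix a
vertex $v$ and show that the event $Z$ that some ray of open vertices starts
at $v$ is null. Put
\[
\Psi_n(\omega)=\sum\ \prod_{i=0}^n\Phi(\omega_{v_i}),
\]
where the sum is over all geodesic paths $v=v_0,v_1,\dots,v_n$. Then
$\Psi_n\ge1_Z$. Since $\nu$ is positive,
\begin{equation}\label{holder-eq}
\nu(Z)\le\int\Psi_n\,d\nu\le\|\hat\nu\|_r\,\|\hat\Psi_n\|_t.
\end{equation}

Write $m=\hat\Phi(\emptyset)$. Along each path we have the telescoping
identity
\[
\prod_{i=0}^n\Phi(\omega_{v_i})=\sum_{j=0}^n m^{n-j}R_j(\omega),
\]
where $R_0(\omega)=\Phi(\omega_{v_0})$ and
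\[
R_j(\omega)=\bigl(\Phi(\omega_{v_j})-m\bigr)\prod_{i<j}\Phi(\omega_{v_i})
\qquad\text{for }j\ge1.
\]
The function $R_j$ depends only on the initial segment $v_0,\dots,v_j$, and
$\|\hat R_j\|_t\le\|\hat\Phi\|_t^{j+1}$. If $j\ge1$ and $\hat R_j(a)\ne0$,
then $v_j$ is the only point of the support of $a$ at distance $j$ from $v$.
So distinct segments of length $j$ give functions with disjointly supported
Fourier transforms. There are at most $d^j$ such segments, and each has at
most $d^{n-j}$ extensions to length $n$. Hence
\[
\|\hat\Psi_n\|_t\le\|\hat\Phi\|_t\sum_{j=0}^n(dm)^{n-j}
\bigl(d^{1/t}\|\hat\Phi\|_t\bigr)^j.
\]
This tends to $0$, and \eqref{holder-eq} gives $\nu(Z)=0$.

(ii) Let $\pi$ be an $\ell^r$-representation of $H$. By (i), the projection
$\pi(1_{\Omega_\infty})$ kills a dense set of vectors, so it is zero.

Since $\Gamma$ is torsion free, it acts freely on the set of finite subtrees.
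We can therefore choose in each finite subtree $K$ a vertex $o(K)$ with at
most one neighbour in $K$, in such a way that $o(\gamma K)=\gamma\,o(K)$.
When $\omega\notin\Omega_\infty$, each component $K$ of the set of thin
vertices is a finite subtree with all degrees at most three. Direct its edges
towards $o(K)$. Then every vertex has at most one outgoing edge and at most
two incoming edges.

Let $F_s^+$ be the indicator of the event that $\omega\notin\Omega_\infty$ and
there is an edge directed from $e$ to $s$. Define $F_s^-$ in the same way,
using edges from $s$ to $e$. These are Borel functions, $F_s=F_s^++F_s^-$ off
$\Omega_\infty$, and
\[
s^{-1}\cdot F_s^+=F^-_{s^{-1}},\qquad
\sum_sF_s^+\le1,\qquad \sum_sF_s^-\le2.
\]
So $V=\sum_s\pi(F_s^+)\pi(s)$ satisfies $\pi(h)=V+V^*$. Since the $F_s^+$
have disjoint supports,
\[
V^*V=\sum_s\pi(s)^*\pi(F_s^+)\pi(s)=\pi\Bigl(\sum_sF_s^-\Bigr)\le2.
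\]
Thus $\|\pi(h)\|\le2\sqrt2$.
\end{proof}

%====================================================================

\section{Cancellation on the cube}\label{cube-sec}

We now construct $W$ and $\Phi$. By H\"older's inequality, part (i) of the
next proposition implies that every probability measure on $W$ has Fourier
transform of $\ell^p$-norm at least $e^{\Lambda/p-2}$. The remaining parts
describe a signed measure of mass one which is almost positive and almost
carried by $W$, but which beats this bound by as large a factor as we like.

\begin{prop}\label{cube-prop}
There is a constant $C\ge1$, depending only on $p$, with the following
property. Let $\sigma,\delta\in(0,1]$. For every sufficiently large $\Lambda$
there are an integer $k$, a set $W\subset Q=\{-1,1\}^k$, a function
$\Phi\colon Q\to[0,\infty)$, a finite probability space $(Y,\mu)$, and maps
$x\colon Y\to Q$ and $D\colon Y\to\mathbb R$ such that{\rm:}
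\begin{itemize}
\item[(i)] $\Phi\ge1$ on $W$, $\hat\Phi(\emptyset)=e^{2-\Lambda}$, and
$\|\hat\Phi\|_q\le e^{2-\Lambda/p}${\rm;}
\item[(ii)] $\mu\{y:x(y)\notin W\}\le\delta${\rm;}
\item[(iii)] $\int D\,d\mu=0$ and $\|D\|_{L^2(\mu)}\le\delta${\rm;}
\item[(iv)] the functions on $L$ defined by
\[
\alpha(a)=\int(\chi_a\circ x)(1-D)\,d\mu,\qquad
\beta(a)=\int(\chi_a\circ x)\,D\,d\mu
\]
satisfy $\|\alpha\|_p\le C\sigma e^{\Lambda/p}$ and
$\|\beta\|_p\le Ce^{\Lambda/p}$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\rho=e^{\sigma/\sqrt\Lambda}$ and
$\eps=\rho^{-\Lambda}=e^{-\sigma\sqrt\Lambda}$. We take $\Lambda\ge4p^2$, and
so large that $\eps\le\delta^2/16$. With $\Lambda$ fixed, put
\[
b=(\Lambda/k)^{1/p},\qquad\tau=b^{p-1}.
\]
As $k\to\infty$ we have $b\to0$. Because $p>2$, we also have
$k\tau^2=\Lambda b^{p-2}\to0$ and $kb^2=\Lambda^{2/p}k^{1-2/p}\to\infty$.
Choose $k$ so that
\[
\rho b\le1,\qquad\tau\le\tfrac12,\qquad k\tau^2\le1,\qquad
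\Lambda^2/(kb^2)\le\delta.
\]

Define
\[
W=\Bigl\{z\in Q:\sum_iz_i\ge kb\bigl(1-\tfrac1\Lambda\bigr)\Bigr\},\qquad
\Phi(z)=e^{2-\Lambda}\prod_{i=1}^k(1+\tau z_i).
\]
We have $\log(1+\tau z_i)\ge\tau z_i-\tau^2$ and $k\tau b=\Lambda$. So on $W$
the logarithm of the product is at least $\Lambda-1-k\tau^2\ge\Lambda-2$, and
$\Phi\ge1$ there. Also $\hat\Phi(a)=e^{2-\Lambda}\tau^{|a|}$ and
$\tau^q=\Lambda/k$, so
\[
\|\hat\Phi\|_q=e^{2-\Lambda}(1+\Lambda/k)^{k/q}\le e^{2-\Lambda/p}.
\]
This proves (i).

For $0\le\lambda\le1$, let $\nu_\lambda$ be the product measure on $Q$ whose
coordinates have mean $\lambda$. Thus $\hat\nu_\lambda(a)=\lambda^{|a|}$. Let
$Y=\{0,1\}\times Q$, and let $x$ be the projection onto $Q$. Let $\mu$ be
$(1+\eps)^{-1}\nu_b$ on $\{0\}\times Q$ and $\eps(1+\eps)^{-1}\nu_{\rho b}$ on
$\{1\}\times Q$. For $\lambda\ge b$, Chebyshev's inequality gives
$\nu_\lambda(Q\setminus W)\le\Lambda^2/(kb^2)$, and (ii) follows.

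Define $D$ by
\[
1-D(i,z)=(-1)^i\,\frac{1+\eps}{1-\eps}.
\]
Then $\int D\,d\mu=0$ and $\int D^2\,d\mu=4\eps/(1-\eps)^2\le16\eps$, which
gives (iii).

For (iv), note that
\[
\alpha(a)=b^{|a|}\,\frac{1-\rho^{|a|-\Lambda}}{1-\eps},\qquad
\alpha(a)+\beta(a)=b^{|a|}\,\frac{1+\rho^{|a|-\Lambda}}{1+\eps}.
\]
Let $\mathsf n$ be a Poisson random variable of mean $\Lambda$, and put
$\zeta=(\mathsf n-\Lambda)/\sqrt\Lambda$. Then
$\rho^{\mathsf n-\Lambda}=e^{\sigma\zeta}$. Since
$\binom kjb^{pj}\le\Lambda^j/j!$, we have
\[
\|\alpha\|_p^p\le2^pe^\Lambda\,\E|1-e^{\sigma\zeta}|^p,\qquad
\|\alpha+\beta\|_p^p\le e^\Lambda\,\E(1+e^{\sigma\zeta})^p.
\]
For $|\lambda|\le\sqrt\Lambda$,
\[
\E e^{\lambda\zeta}
=\exp\Bigl(\Lambda\bigl(e^{\lambda/\sqrt\Lambda}-1-\lambda/\sqrt\Lambda\,\bigr)\Bigr)
\le e^{\lambda^2},
\]
and therefore $\E e^{2p|\zeta|}\le2e^{4p^2}$. Finally,
$|1-e^{\sigma\zeta}|\le\sigma e^{2|\zeta|}$ and
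$1+e^{\sigma\zeta}\le2e^{2|\zeta|}$. With $C=4(2e^{4p^2})^{1/p}$ we obtain
$\|\alpha\|_p\le\frac12C\sigma e^{\Lambda/p}$ and
$\|\alpha+\beta\|_p\le\frac12Ce^{\Lambda/p}$, and (iv) follows.
\end{proof}

%====================================================================

\section{Coefficient functions and infinite clusters}\label{infinite-sec}

In this section we prove our main theorem.

\begin{thm}\label{main-thm}
Let $G$ be a discrete group which contains $(\Z/2)\wr\F_2$, and let
$2<p<\infty$. Then there are $r\in(p,\infty)$ and $h\in\C[G]$ such that
\[
B(G)\cap\ell^p(G)\not\subset B_{\BG,r}(G)
\quad\text{and}\quad
\|h\|_{\KLQ,p}>\|h\|_{\BG,r}.
\]
In particular, the canonical surjection $C^*_{\KLQ,p}(G)\to C^*_{\BG,p}(G)$
is not injective.
\end{thm}

We shall construct a representation of $H$ in which the lamps on a random
subtree $T$ have the distribution given by $\mu$. We would like to weight them
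by $\prod_{v\in T}(1-D(y_v))$, but this product does not converge in $L^2$.
Its expansion has one term for each finite subset $B$ of $T$, with coefficient
$(-1)^{|B|}$. We replace these coefficients by the numbers $c(B)$ of the next
lemma. Part (i) will give convergence in $L^2$, and part (ii) will preserve
enough of the cancellation.

\begin{lem}\label{trunc-lem}
Let $0<\kappa\le1$. There is a real function $c$ on the finite subsets of
$\Gamma$, with $c(\emptyset)=1$, such that $c$ and
$w(A)=\sum_{B\subset A}c(B)$ have the following properties{\rm:}
\begin{itemize}
\item[(i)] if $B\ne\emptyset$ and $c(B)\ne0$, then
$|B|\ge\kappa\,n(B)${\rm;}
\item[(ii)] if $w(A)\ne0$, then $|A|\le2\kappa\,n(A)${\rm;}
\item[(iii)] $|c(A)|\le81^{n(A)}$ and $|w(A)|\le162^{n(A)}$ for all $A$.
\end{itemize}
\end{lem}

\begin{proof}
Define the \emph{level} of $A$ to be the least integer $j\ge0$ with
$n(A)\le2^j$. Then $n(A)\le2^j<2n(A)$. Call a set $A$ of level $j$
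\emph{dense} if $|A|\ge\kappa2^j$; the empty set is not dense. We define $c$
by induction on cardinality. Put $c(\emptyset)=1$, put $c(B)=0$ if $B$ is
nonempty and not dense, and put $c(B)=-\sum_{A\subsetneq B}c(A)$ if $B$ is
dense. Then $w$ vanishes on dense sets, and (i) and (ii) follow.

Let $\mathcal D_j$ be the family of dense sets of level $j$, and put
$M_j=3^{2^{j+1}}$ for $j\ge-1$. We show by induction on $j\ge0$ that
$|c|\le M_j$ on $\mathcal D_j$. Fix $B\in\mathcal D_j$, and for $A\subset B$
put
\[
w'(A)=\sum_{A'\subset A,\ A'\in\mathcal D_j}c(A').
\]
Any set lying between a member of $\mathcal D_j$ and $B$ is again in
$\mathcal D_j$. Hence $w'(A)=0$ unless $A\in\mathcal D_j$. If
$A\in\mathcal D_j$, then $w(A)=0$, so $-w'(A)$ is the sum of $c(A')$ over the
subsets $A'$ of $A$ which are not in $\mathcal D_j$. The nonzero terms of this
sum come from the empty set and from dense sets of lower level. In both cases,
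then, $|w'(A)|\le2^{|A|}M_{j-1}$. M\"obius inversion now gives
\[
|c(B)|=\Bigl|\sum_{A\subset B}(-1)^{|B\setminus A|}w'(A)\Bigr|
\le3^{|B|}M_{j-1}\le3^{2^j}M_{j-1}=M_j.
\]
Since $M_j=9^{2^j}\le81^{n(B)}$, this proves the bound for $c$. The bound for
$w$ follows because $A$ has at most $2^{n(A)}$ subsets.
\end{proof}

\subsection*{The Constants}

Let $C$ be as in Proposition~\ref{cube-prop}. We choose the remaining
constants in the following order. First put $\sigma=1/(160000\,C)$. Next
choose $\kappa\in(0,1]$ with $\sigma^{-2\kappa}\le2$, and then
$\delta\in(0,1/800]$ with
\begin{equation}\label{delta-eq}
24\cdot81^2\,\delta^{2\kappa}\le10^{-5}.
\end{equation}
Now take $\Lambda$ so large that Proposition~\ref{cube-prop} applies, that
$M:=C\sigma e^{\Lambda/p}$ is at least $1$, that
$e^{2-(2-q)\Lambda}\le\delta$, and that there is an even integer $d\ge4$ with
\[
\tfrac1{20}e^{\Lambda/p}\le d^{1/q}\le\tfrac1{10}e^{\Lambda/p}.
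\]
Let $k,W,\Phi,Y,\mu,x,D,\alpha,\beta$ be given by the proposition. Since
$q/p=q-1$ and $e^2<10$, our choices ensure that
\begin{equation}\label{const-eq}
d^{1/q}\|\hat\Phi\|_q<1,\qquad d\,\hat\Phi(\emptyset)\le\delta,\qquad
8000\,M\le d^{1/q},
\end{equation}
and also that $\|\alpha\|_p\le M$ and $\|\beta\|_p\le M/\sigma$. From now on
$H$ is the group determined by $k$ and $d$, the element $h$ is given by
\eqref{h-eq}, and $c$ and $w$ are given by Lemma~\ref{trunc-lem}.

\subsection*{The Representation}

Let $X$ be the set of triples $(T,y,\omega)$ in which $T$ is a $3$-regular
subtree of $\Gamma$, $y\in Y^T$, and $\omega\in\Omega$ satisfies
$\omega_v=x(y_v)$ for all $v\in T$. This is a standard Borel space, on which
$\Gamma$ acts by translation. It is the union of the sets
$X_v=\{(T,y,\omega):v\in T\}$.

We define a probability measure $m_v$ on $X_v$ as follows. The vertex $v$
chooses three of its $d$ neighbours uniformly at random. Each chosen vertex
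independently chooses two of its $d-1$ neighbours which lie farther from $v$,
and so on. This produces $T$. Given $T$, the variables $y_{v'}$ for $v'\in T$
and $\omega_{v'}$ for $v'\notin T$ are all independent; the former have
distribution $\mu$, and the latter are uniform on $Q$.

These measures fit together, by the re-rooting argument familiar from the
theory of unimodular random graphs \cite{AL}. Suppose first that $v$ and $v'$
are adjacent. Then $m_v$ and $m_{v'}$ both give mass $3/d$ to
$X_v\cap X_{v'}$. Conditioned on this set, both say that $v$ and $v'$ each
choose two further neighbours, and that the process continues outwards. So
$m_v=m_{v'}$ on $X_v\cap X_{v'}$. The same then holds for arbitrary $v$ and
$v'$, because a subtree containing both contains the path between them. Hence
there is a unique $\sigma$-finite measure $m$ on $X$ which restricts to $m_v$
on each $X_v$. It is invariant, since $\gamma$ carries $m_v$ to
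$m_{\gamma v}$.

We therefore have a unitary representation $\pi$ of $H$ on $L^2(X,m)$, given
by
\[
\bigl(\pi(a\gamma)f\bigr)(T,y,\omega)
=\chi_a(\omega)\,f\bigl(\gamma^{-1}(T,y,\omega)\bigr)
\qquad\text{for }a\in N,\ \gamma\in\Gamma.
\]
Let $\xi$ be the indicator function of $X_e$. Then $\pi(\gamma)\xi$ is the
indicator function of $X_\gamma$.

From now on, $\E$ denotes integration with respect to $m_e$. We shall use the
bound
\begin{equation}\label{spread-eq}
m_e(A\subset T)=m_e([A]\subset T)\le(3/d)^{n(A)-1}.
\end{equation}
To verify it, list the vertices of $[A]$ in order of distance from $e$. Given
that the earlier ones are in $T$, each vertex other than $e$ is in $T$ with
probability at most $\max\{3/d,\,2/(d-1)\}=3/d$.

\begin{lem}\label{eta-lem}
The series
\[
\eta=\sum_{B\subset\Gamma\text{ finite}}c(B)\,1_{\{B\subset T\}}
\prod_{v\in B}D(y_v)
\]
converges in $L^2(X_e,m_e)$, and $\|\eta-\xi\|\le1/100$.
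\end{lem}

\begin{proof}
The term with $B=\emptyset$ is $\xi$. Given $T$, the variables $D(y_v)$ are
independent and have mean zero, so the terms are mutually orthogonal. There
are at most $2^n(4d)^{n-1}$ sets $B$ with $n(B)=n$. By \eqref{spread-eq} and
parts (i) and (iii) of Lemma~\ref{trunc-lem}, the squared norms of the terms
with $B\ne\emptyset$ add up to at most
\[
\sum_{n\ge1}2^n(4d)^{n-1}(3/d)^{n-1}\,81^{2n}\,\delta^{2\kappa n}
\le\sum_{n\ge1}\bigl(24\cdot81^2\,\delta^{2\kappa}\bigr)^n.
\]
By \eqref{delta-eq}, this is at most $10^{-4}$.
\end{proof}

Extend $\eta$ by zero to $X$, and define $u\in B(H)$ by
$u(g)=\langle\pi(g)\xi,\eta\rangle$. Then $\|u\|_{B(H)}\le1.01$.

\begin{lem}\label{lp-lem}
The function $u$ belongs to $\ell^p(H)$.
\end{lem}

\begin{proof}
Fix $\gamma\in\Gamma$ and $a\in N$, and let $J=\{v:a_v\ne\emptyset\}$ be the
support of $a$. We have
\[
u(a\gamma)=\E\bigl(\chi_a(\omega)\,1_{\{\gamma\in T\}}\,\eta\bigr).
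\]
Insert the series for $\eta$, and condition on $T$. If some $v\in J$ is not in
$T$, every term vanishes, because $\omega_v$ is uniform and independent of the
other variables. If $J\subset T$, the term indexed by $B$ vanishes unless
$B\subset J$, because $D$ has mean zero. For $B\subset J\subset T$ and
$\gamma\in T$, that term equals
\[
c(B)\prod_{v\in B}\beta(a_v)
\prod_{v\in J\setminus B}\bigl(\alpha(a_v)+\beta(a_v)\bigr).
\]
Expanding the last product and summing over $B$ gives
\begin{equation}\label{u-eq}
u(a\gamma)=m_e\bigl(J\cup\{\gamma\}\subset T\bigr)
\sum_{A\subset J}w(A)\prod_{v\in A}\beta(a_v)
\prod_{v\in J\setminus A}\alpha(a_v).
\end{equation}

Now keep $J$ and $\gamma$ fixed, put $n=n(J\cup\{\gamma\})$, and let $a$ range
over the elements of $N$ with support $J$. By Lemma~\ref{trunc-lem}(ii), only
sets with $|A|\le2\kappa n$ contribute to \eqref{u-eq}. For such a set, the
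corresponding summand has $\ell^p$-norm at most
\[
|w(A)|\,\|\beta\|_p^{|A|}\,\|\alpha\|_p^{|J\setminus A|}
\le162^n\,\sigma^{-2\kappa n}M^{|J|}\le(324M)^n.
\]
There are at most $2^n$ summands. Using \eqref{spread-eq}, we deduce that
$a\mapsto u(a\gamma)$ has $\ell^p$-norm at most
\[
(3/d)^{n-1}(648M)^n=\tfrac d3\,(1944M/d)^n
\]
on the elements with support $J$.

The number of pairs $(J,\gamma)$ with a given value of $n$ is at most
$n2^n(4d)^{n-1}\le(16d)^n$. Hence
\[
\sum_{g\in H}|u(g)|^p
\le(d/3)^p\sum_{n\ge1}\Bigl(16^{1/p}\cdot1944\,M\,d^{-1/q}\Bigr)^{pn}.
\]
Since $16^{1/p}\cdot1944<8000$, the series converges by \eqref{const-eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The quantity $d^{1/t}\|\hat\Phi\|_t$ depends continuously on $t$, so by
\eqref{const-eq} it is less than $1$ for some $t\in(1,q)$. Let
$r\in(p,\infty)$ be the exponent conjugate to $t$. Then
Proposition~\ref{upper-prop} gives $\|h\|_{\BG,r}\le2\sqrt2$ in $H$.

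On the other hand, $u(h)=\E(\theta\eta)$, where
\[
\theta(T,y,\omega)=\sum_{s\in S\cap T}F_s(\omega)
\]
takes values in $[0,3]$ on $X_e$. Consider the four vertices consisting of $e$
and its neighbours in $T$. If they are all open, and none of their neighbours
outside $T$ is open, then they are all thin and $\theta=3$. Given $T$, a
vertex of $T$ fails to be open with probability at most $\delta$. A vertex
outside $T$ is open with probability $|W|/|Q|\le\hat\Phi(\emptyset)$. Thus, by
\eqref{const-eq},
\[
m_e(\theta\ne3)\le4\delta+4d\,\hat\Phi(\emptyset)\le8\delta\le1/100.
\]
Together with Lemma~\ref{eta-lem}, this yields
\[
u(h)\ge\E\theta-3\|\eta-\xi\|\ge2.94>1.01\cdot2\sqrt2
\ge\|u\|_{B(H)}\,\|h\|_{\BG,r}.
\]
We have $u\in\ell^p(H)$ by Lemma~\ref{lp-lem}, and $H$ embeds in $G$. The
theorem now follows from Lemma~\ref{transfer-lem} and the inequality
$\|h\|_{\BG,p}\le\|h\|_{\BG,r}$.
\end{proof}

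\begin{rem}
The group $(\Z/2)\wr\F_2$ is finitely generated and recursively presented. By
Higman's embedding theorem, Theorem~\ref{main-thm} therefore applies to some
finitely presented groups as well.
\end{rem}

\begin{rem}
Our argument gives an exponent $r$ only slightly larger than $p$. We do not
know whether there is a finite $r$, depending only on $p$, such that
$B(G)\cap\ell^p(G)\subset B_{\BG,r}(G)$ for every group $G$.
\end{rem}

%====================================================================

\section{Pseudofunctions and norm closures}\label{appl-sec}

We finish with two consequences of the construction.

Let $\lambda_p$ denote left convolution on $\ell^p(G)$. The Banach $*$-algebra
$\PF_p^*(G)$ is the completion of $\C[G]$ in the norm
\[
\|f\|_{\PF_p^*}=\max\{\|\lambda_p(f)\|,\|\lambda_q(f)\|\}.
\]
Samei and Wiersma showed that its enveloping $C^*$-algebra maps onto
$C^*_{\BG,p}(G)$, and asked whether this map is always injective
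\cite[\S3]{SW}; see also \cite{KSSS}. Their argument uses an estimate of
Cowling, Haagerup and Howe \cite{CHH}, in a form due to Okayasu \cite{Oka}. It
adapts to off-diagonal coefficients as follows.

\begin{lem}\label{pf-lem}
For every discrete group $G$ and every $f\in\C[G]$ we have
$\|f\|_{\KLQ,p}\le\|f\|_{\PF_p^*}$.
\end{lem}

\begin{proof}
Put $R=\|f\|_{\PF_p^*}^2$. Since $\|\lambda_q(f^*)\|=\|\lambda_p(f)\|$, we
have $\|\lambda_q(f^*f)\|\le R$, and so $\|(f^*f)^n\|_q\le R^n$ for all $n$.
Let $v\in B(G)\cap\ell^p(G)$. There is a compactly supported complex measure
$\nu$ on $[0,\infty)$ such that $v(\phi(f^*f))=\int\phi\,d\nu$ for all
continuous $\phi$, where the functional calculus is taken in $C^*(G)$. By
H\"older's inequality, the $n$th moment of $\nu$ has modulus at most
$\|v\|_pR^n$. Hence the Cauchy transform of $\nu$ extends holomorphically to
$\{|z|>R\}$, and the Stieltjes inversion formula shows that $\nu$ vanishes on
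$(R,\infty)$.

Taking $\phi(t)=\max\{t-R,0\}$, we see that $\phi(f^*f)$ is annihilated by
every such $v$. It is therefore zero in $C^*_{\KLQ,p}(G)$, which means that
$\|f\|_{\KLQ,p}^2\le R$.
\end{proof}

Thus $C^*_{\KLQ,p}(G)$ lies between $C^*(\PF_p^*(G))$ and $C^*_{\BG,p}(G)$. In
particular, the conjecture holds for the discrete groups for which Samei and
Wiersma prove that the outer two algebras agree, and these include $\F_2$. So
it holds for both the groups from which our wreath product is built. In the
other direction, Theorem~\ref{main-thm} and Lemma~\ref{pf-lem} immediately
give:

\begin{cor}
Let $G$ be a discrete group which contains $(\Z/2)\wr\F_2$, and let
$2<p<\infty$. Then there are $r>p$ and $h\in\C[G]$ such that the norm of $h$
in $C^*(\PF_p^*(G))$ exceeds $\|h\|_{\BG,r}$. In particular, the canonical
surjection $C^*(\PF_p^*(G))\to C^*_{\BG,p}(G)$ is not injective. \qed
\end{cor}

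Wiersma's $L^p$-Fourier algebra \cite{WieF} is the \emph{norm} closure of
$\spn(P(G)\cap\ell^p(G))$ in $B(G)$. The stronger form of the conjecture, also
recorded in \cite{Shi}, says that this is the norm closure of
$B(G)\cap\ell^p(G)$. Theorem~\ref{main-thm} of course rules this out. But
unlike the weak* form, it is not automatic for amenable groups, and our last
result shows that it can fail for them.

\begin{cor}
Let $N$ be the direct sum of countably infinitely many copies of $\Z/2$, and
let $2<p<\infty$. There are $r>p$ and a function in $B(N)\cap\ell^p(N)$ which
is not in the norm closure of $\spn(P(N)\cap\ell^r(N))$.
\end{cor}

\begin{proof}
We identify $N$ with the group of lamps in Section~\ref{infinite-sec}, and
keep the notation of that section. Then $B(N)$ is the space of measures on
$\Omega$, with the total variation norm. The function $u|_N\in\ell^p(N)$ is
the Fourier transform of the measure
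$\nu(Z)=\E(1_{\{\omega\in Z\}}\eta)$. By Proposition~\ref{upper-prop}(i),
every measure in the norm closure of $\spn(P(N)\cap\ell^r(N))$ gives mass zero
to $\Omega_\infty$. So it suffices to show that $\nu(\Omega_\infty)>0$.

Condition on $T$. Its vertices are open independently, each with probability
at least $1-\delta$, and each has at least two neighbours in $T$ farther from
$e$. Let $\eps_n$ be the supremum, over $v\in T$, of the probability that no
open path of length $n$ in $T$ starts at $v$ and leads away from $e$. Then
$\eps_0\le\delta$ and $\eps_{n+1}\le\delta+\eps_n^2$, so $\eps_n\le2\delta$
for all $n$. Hence $m_e(\omega\in\Omega_\infty)\ge1-2\delta$, and
Lemma~\ref{eta-lem} gives $\nu(\Omega_\infty)\ge1-2\delta-1/100>0$.
\end{proof}

%====================================================================

\end{document}
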